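\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rdiv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title[A short proof of boundary concentration]{A short proof of boundary concentration for the higher-dimensional Keller--Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J61 (primary), 35B44, 35J25, 92C17 (secondary)}
\keywords{Keller--Segel system, concentration layers, Liouville bubbles, fixed point}

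\begin{document}

\begin{abstract}
Agudelo and Pistoia found three families of steady states of the Keller--Segel system in rotationally symmetric domains of $\R^N$, $N\ge3$, which concentrate along $(N-2)$-dimensional minimal submanifolds of the boundary. We give a short, self-contained proof of their theorem. The linear theory reduces to the Fredholm alternative for one compact operator that does not depend on the small parameter. A single application of Schauder's theorem then determines the shapes, sizes and positions of the layers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model of Keller and Segel \cite{KS} describes cells that climb the gradient of a chemical which they secrete. When the sensitivity is linear and the constants are normalized, the cell density $\rho$ and the chemical concentration $v$ obey
\[
\pp_t\rho=\rdiv(\nabla\rho-\rho\nabla v),\qquad \pp_tv=\Delta v-v+\rho
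\]
in a smooth bounded domain $D\subset\R^N$, with Neumann conditions. See \cite{BBTW} for a survey. At a positive steady state $\rho=\ep^2e^v$ for some constant $\ep>0$, and
\begin{equation}\label{p}
-\Delta v+v=\ep^2e^v\ \text{ in }D,\qquad \pp_\nu v=0\ \text{ on }\pp D .
\end{equation}
Throughout, $\nu$ is the inner unit normal and $\ep$ is small.

Schaaf \cite{Sch} studied \eqref{p} on an interval. In the plane, non-constant solutions were obtained by Wang and Wei \cite{WW} and by Senba and Suzuki \cite{SS}. Del Pino and Wei \cite{DW} produced solutions whose density tends to a sum of Dirac masses, of weight $8\pi$ in the interior and $4\pi$ on the boundary. Layers along the whole boundary are due to del Pino, Pistoia and Vaira \cite{DPV} for planar domains, and to Pistoia and Vaira \cite{PV} for balls.

For $N\ge3$, Agudelo and Pistoia \cite{AP} constructed layers of codimension two. They use the Lyapunov--Schmidt reduction of \cite{DKM,EGP,DW}, which Wei, Ye and Zhou \cite{WYZ} had adapted to anisotropic Dirichlet problems. Zhang \cite{Z} later followed the same route for power nonlinearities with large exponent. This method needs a fine study of an anisotropic Robin function, an inverse for an $\ep$-dependent linearized operator, and a $C^1$ expansion of a reduced energy. So one may ask:

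\medskip
\noindent\emph{Can the solutions of \cite{AP} be constructed without these three ingredients?}
\medskip

We show that they can. Let $n\in\{1,2\}$ and let $M_i\ge2$ be integers, $i\le n$. Let $\Omega\subset\R^2$ be a smooth bounded domain with $x_i>0$ on $\overline\Omega$ for $i\le n$. Put
\[
\Pi(y_1,x_2)=(|y_1|,x_2)\ \text{ if }n=1,\qquad \Pi(y_1,y_2)=(|y_1|,|y_2|)\ \text{ if }n=2,
\]
where $y_i\in\R^{M_i}$, and set
\begin{equation}\label{D}
D=\Pi^{-1}(\Omega)\subset\R^N,\qquad \Xi(\zeta)=\Pi^{-1}(\zeta),\qquad a(x)=\prod_{i\le n}x_i^{M_i-1}.
\end{equation}
The sets $\Xi(\zeta)$ have dimension $N-2$ and are the orbits of $\Gamma=\prod_{i\le n}\mathcal O(M_i)$. A $\Gamma$-invariant function $v=u\circ\Pi$ solves \eqref{p} exactly when
\begin{equation}\label{planar}
Au:=-\frac1a\rdiv(a\nabla u)+u=\ep^2e^u\ \text{ in }\Omega,\qquad \pp_\nu u=0\ \text{ on }\pp\Omega .
\end{equation}
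As in \cite{AP}, we treat \eqref{planar} for any smooth bounded domain $\Omega\subset\R^2$ and any smooth $a>0$ on $\overline\Omega$.

For $\zeta\in\overline\Omega$, let $G_a(\cdot,\zeta)$ be the weak solution of $AG_a=8\pi\delta_\zeta$ with Neumann condition. Its regular part is
\[
H_a(x,\zeta)=G_a(x,\zeta)+\frac4\kappa\ln|x-\zeta|,\qquad
\kappa=1\ \text{ if }\zeta\in\Omega,\quad \kappa=\tfrac12\ \text{ if }\zeta\in\pp\Omega .
\]
Let $u_\ep$ be positive solutions of \eqref{planar}, defined for all small $\ep$. We say that they \emph{form $m$ bubbles at} $\zeta_1^*,\dots,\zeta_m^*$ if there are distinct points $\zeta_i^\ep\to\zeta_i^*$ and numbers $d_i^\ep>0$ such that, as $\ep\to0$,
\begin{align}
&u_\ep(x)=\sum_{i=1}^m\Big[\ln\frac1{((\ep d_i^\ep)^2+|x-\zeta_i^\ep|^2)^2}+\kappa H_a(x,\zeta_i^\ep)\Big]+o(1)\ \text{ uniformly in }\overline\Omega,\label{profile}\\
&u_\ep\to\kappa\sum_{i=1}^mG_a(\cdot,\zeta_i^*)\ \text{ locally uniformly in }\overline\Omega\setminus\{\zeta_1^*,\dots,\zeta_m^*\},\label{far}\\
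&\ep^2e^{u_\ep}\,dx\rightharpoonup8\pi\kappa\sum_{i=1}^m\delta_{\zeta_i^*}\ \text{ as measures on }\overline\Omega .\label{mass}
\end{align}
The bubbles are \emph{interior} if all $\zeta_i^\ep\in\Omega$, and then $\kappa=1$. They are \emph{boundary} bubbles if all $\zeta_i^\ep\in\pp\Omega$, and then $\kappa=\frac12$. We write $\asymp$ between positive quantities whose ratio is bounded above and below.

The first theorem gives interior bubbles that approach the boundary.

\begin{theo}\label{T1}
Suppose that
\begin{itemize}
\item[(A1)] $\zeta_1^*,\dots,\zeta_m^*$ are distinct strict local extremum points of $a|_{\pp\Omega}$, and $\pp_\nu a(\zeta_i^*)<0$ for each $i$.
\end{itemize}
Then \eqref{planar} has solutions forming $m$ interior bubbles at these points, with
\[
|\ln\ep|\,\dist(\zeta_i^\ep,\pp\Omega)\to-\frac{a(\zeta_i^*)}{\pp_\nu a(\zeta_i^*)},\qquad d_i^\ep\asymp|\ln\ep|^2 .
\]
\end{theo}

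The second gives separated bubbles on the boundary.

\begin{theo}\label{T2}
Suppose that
\begin{itemize}
\item[(A2)] $\zeta_1^*,\dots,\zeta_m^*$ are distinct strict local extremum points of $a|_{\pp\Omega}$.
\end{itemize}
Then \eqref{planar} has solutions forming $m$ boundary bubbles at these points, with $d_i^\ep\asymp1$.
\end{theo}

The third gives clusters.

\begin{theo}\label{T3}
Suppose that
\begin{itemize}
\item[(A3)] $\zeta_0$ is a strict local maximum point of $a|_{\pp\Omega}$.
\end{itemize}
Then, for every $m\ge1$, \eqref{planar} has solutions forming $m$ boundary bubbles at $\zeta_1^*=\dots=\zeta_m^*=\zeta_0$. For some $c>0$ they satisfy
\[
|\zeta_i^\ep-\zeta_j^\ep|\ge\frac c{|\ln\ep|}\quad(i\ne j),\qquad d_i^\ep\asymp\prod_{j\ne i}|\zeta_i^\ep-\zeta_j^\ep|^{-2}.
\]
\end{theo}

Lifting these solutions to $D$ gives the main theorem of \cite{AP}.

\begin{theo}\label{main}
Let $D$ and $a$ be as in \eqref{D}. In each of the following cases, \eqref{p} has a $\Gamma$-invariant solution $v_\ep$ for every small $\ep>0$.
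\begin{itemize}
\item[(i)] Under {\rm(A1)}, $v_\ep$ has $m$ interior layers concentrating at the $m$ distinct sets $\Xi(\zeta_i^*)$, and $\ep^2\int_De^{v_\ep}\to8\pi\sum_i|\Xi(\zeta_i^*)|$.
\item[(ii)] Under {\rm(A2)}, $v_\ep$ has $m$ boundary layers concentrating at the $m$ distinct sets $\Xi(\zeta_i^*)$, and $\ep^2\int_De^{v_\ep}\to4\pi\sum_i|\Xi(\zeta_i^*)|$.
\item[(iii)] Under {\rm(A3)}, for any $m\ge1$, $v_\ep$ has $m$ boundary layers all concentrating at $\Xi(\zeta_0)$, and $\ep^2\int_De^{v_\ep}\to4\pi m|\Xi(\zeta_0)|$.
\end{itemize}
The limit sets are $(N-2)$-dimensional minimal submanifolds of $\pp D$.
\end{theo}

We add three comments.

First, no non-degeneracy of the extremum points is assumed. The planar statements differ from those printed in the arXiv version of \cite{AP} in two details, which we take to be misprints there. That version has $d_i^2$ in place of $(\ep d_i)^2$ in \eqref{profile}, and it gives $d_i$ the order $|\ln\ep|$ in Theorems \ref{T1} and \ref{T3}. Its construction fixes $d_i$ by
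\[
\ln(8d_i^2)=\kappa H_a(\zeta_i,\zeta_i)+\kappa\sum_{j\ne i}G_a(\zeta_i,\zeta_j),
\]
which leads to the orders stated above. Theorem \ref{main} does not involve $d_i$.

Second, the proof is short for the following reasons. We correct the \emph{density} of each bubble and take the logarithmic potential of the correction. The linearized problem is then $I-T$ for one fixed compact self-adjoint operator $T$, and dilations are not in its kernel. The effect of the weight $a$ is left in a remainder which is merely bounded in $W^{2,p}$. One integration by parts gives the force on each bubble, with an error $o(1)$, and this suffices in all three cases. Since all the unknowns are found at once, no uniqueness or differentiability with respect to parameters is needed. We use no result of \cite{AP} or \cite{DW}. The outside tools are standard linear elliptic theory, the first eigenspace of the round sphere, and the Schauder--Tychonoff theorem.

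Third, several of the ideas have earlier sources. The splitting into coupled inner and outer problems is a rudimentary form of the gluing method of D\'avila, del Pino, Musso and Wei \cite{DDMW1,DDMW2}. Their work on helices, and that of Guerra and Musso \cite{GM} on clusters of helices, treats anisotropic Liouville equations and is the closest in method. The non-degeneracy of the bubble goes back to Baraket and Pacard \cite{BP}. Taking the density as the unknown is customary for steady vortices \cite{Tu}. Conformal boundary coordinates are used for the stationary Keller--Segel system by Ahmedou, Bartsch and Hu \cite{ABH}. The projection onto a convex set in Section \ref{S4} is the usual device for solving variational inequalities \cite[Chapter I]{KiS}.

Section \ref{S2} straightens the boundary and gives a formula for $G_a$. Section \ref{S3} introduces the ansatz and estimates its error. Section \ref{S4} contains the fixed point argument, and Section \ref{S5} computes the force. The theorems are proved in Section \ref{S6}. An elementary bound on the logarithmic kernel is left to the Appendix.

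\section{The anisotropic operator and its Green's function}\label{S2}

Fix $p=8/5$ and let $\WW=\{w\in W^{2,p}(\Omega):\pp_\nu w=0\}$. By the $L^p$ theory of the Neumann problem \cite[Section 2.4]{Gr}, the operator $A:\WW\to L^p(\Omega)$ is an isomorphism. In two dimensions,
\[
W^{1,p}\subset L^8,\qquad W^{2,p}\subset W^{1,8}\subset C^{0,3/4}.
\]

We need conformal coordinates near the finitely many points $\zeta_i^*$. The Dirichlet Green function of $-\Delta$ in $\Omega$, with any fixed pole, is smooth up to $\pp\Omega$ and vanishes there. Its normal derivative is positive by Hopf's lemma. Near $\zeta_i^*$ it is the imaginary part of a holomorphic function, which is therefore a conformal boundary chart. We add real constants to separate the images, and invert. This gives a union $Q$ of open discs with disjoint closures, centered at points $(s_i^*,0)$, and a conformal chart
\[
\Psi:\overline Q\cap\{x_2\ge0\}\to\overline\Omega,\qquad \Psi(s_i^*,0)=\zeta_i^*,
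\]
which is smooth up to the boundary and maps the axis into $\pp\Omega$.

Write $\bar x=(x_1,-x_2)$, and call $V$ \emph{even} if $V(\bar x)=V(x)$. We regard a function on $\Omega$ as an even function on $Q$, by composing with $\Psi$ and reflecting. Conversely, an even function with compact support in $Q$ defines a function on $\Omega$, equal to zero outside the chart. In this way elements of $\WW$ lie in $W^{2,p}(Q)$, and even compactly supported elements of $W^{2,p}(Q)$ lie in $\WW$.

Let $h=|\Psi'|^2$, extended evenly, and let $\gamma=\nabla\ln a$, computed in $Q$. Then
\begin{equation}\label{chart}
hAw=-\Delta w-\gamma\cdot\nabla w+hw\quad\text{in }Q .
\end{equation}
The functions $\ln h$ and $\gamma_1$ are even and Lipschitz. The function $\gamma_2$ is odd, and Lipschitz on each side of the axis. On the axis we set $\gamma_2=0$. Its limit from above is
\begin{equation}\label{normal}
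\gamma_2(s,0^+)=\sqrt h\,\pp_\nu\ln a .
\end{equation}

Fix an even function $\chi\in C_c^\infty(Q)$, $0\le\chi\le1$, equal to $1$ on a union $Q'$ of smaller concentric discs. For even $V$, formula \eqref{chart} gives
\begin{equation}\label{comm}
A(\chi V)=-h^{-1}\chi\Delta V-\EE V,
\end{equation}
where
\[
h\,\EE V=(\chi\gamma+2\nabla\chi)\cdot\nabla V+(\Delta\chi+\gamma\cdot\nabla\chi-h\chi)V .
\]
The operator $\EE$ is bounded from the even functions in $W^{1,p}(Q)$ to $L^p(\Omega)$.

The following formula is all that we need to know about $G_a$. It is used only to describe the solutions once they have been found.

\begin{lemma}\label{green}
Let $\xi\in Q'\cap\{x_2\ge0\}$ and $\Lambda_\xi(x)=-4\ln|x-\xi|-4\ln|x-\bar\xi|$. Then
\[
G_a(\cdot,\Psi(\xi))=\chi\Lambda_\xi+A^{-1}\EE\Lambda_\xi .
\]
\end{lemma}

\begin{proof}
The function $G=G_a(\cdot,\zeta)$ is characterized by $\int_\Omega aG\,A\varphi=8\pi a(\zeta)\varphi(\zeta)$ for all $\varphi\in\WW$. We have $\Lambda_\xi\in W^{1,p}(Q)$ and $-\Delta\Lambda_\xi=8\pi(\delta_\xi+\delta_{\bar\xi})$. Integrating by parts in $Q$, as in \eqref{comm}, we get
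\[
\int_\Omega a\chi\Lambda_\xi\,A\varphi=\frac12\int_Qa\chi\Lambda_\xi\,hA\varphi
=8\pi(a\varphi)(\xi)-\int_\Omega a\varphi\,\EE\Lambda_\xi .
\]
Since $A$ is symmetric for the weight $a$, the term $A^{-1}\EE\Lambda_\xi$ cancels the last integral.
\end{proof}

\section{The ansatz and its error}\label{S3}

Let $\omega(y)=8(1+|y|^2)^{-2}$ be the density of the standard bubble, so that $\int\omega=8\pi$. Let $\HH=L^2(\R^2,\omega\,dy)$, with product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Define
\[
Tf(y)=-\frac1{2\pi}\int_{\R^2}\ln|y-z|\,f(z)\,\omega(z)\,dz,\qquad f\in\HH .
\]
Then $Tf\in W^{2,2}_{\rm loc}$ and $-\Delta Tf=\omega f$. By Lemma \ref{kernel} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Tbound}
|Tf(y)|\le C\|f\|\ln(2+|y|),\qquad
Tf(y)+\frac{\langle f,1\rangle}{2\pi}\ln|y|\to0\ \text{ as }|y|\to\infty .
\end{equation}

Put $L=|\ln\ep|$. The unknowns are centers $\xi_1,\dots,\xi_\ell$ in a fixed compact subset of $Q'$, scales $\mu_i>0$, corrections $f_i\in\HH$, and a remainder $w\in\WW$. A boundary bubble is represented by a center on the axis, and an interior bubble by a pair of mirror centers. So the indices carry a fixed involution $i\mapsto\bar\imath$, and we require
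\begin{equation}\label{sym}
\xi_{\bar\imath}=\bar\xi_i,\qquad\mu_{\bar\imath}=\mu_i,\qquad f_{\bar\imath}(y)=f_i(\bar y).
\end{equation}
We call $(\xi,\mu,f,w)$ \emph{admissible} if, in addition,
\begin{equation}\label{adm}
|\xi_i-\xi_j|\ge L^{-2}\ \ (i\ne j),\quad \frac\ep L\le\mu_i\le\ep L^{4\ell},\quad \|f_i\|\le\ep^{2/3},\quad \|w\|_{W^{2,p}}\le K .
\end{equation}
The constant $K$ will be fixed in Proposition \ref{fixed}. All estimates below hold for small $\ep$, uniformly over admissible data. We write $\tO(t)$ for a quantity bounded by $CL^Ct$. For instance, $\mu_i=\tO(\ep)$.

The ansatz is
\begin{equation}\label{ansatz}
u=\chi V+w,\qquad V=\sum_{i=1}^\ell(U_i+\phi_i),
\end{equation}
where
\[
U_i(x)=-2\ln(\mu_i^2+|x-\xi_i|^2),\qquad \phi_i(x)=Tf_i\Big(\frac{x-\xi_i}{\mu_i}\Big).
\]
By \eqref{sym}, $V$ is even, so $u\in\WW$. In the variable $y=(x-\xi_i)/\mu_i$,
\begin{equation}\label{lap}
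-\Delta U_i=\omega_i:=8\mu_i^2e^{U_i}=\mu_i^{-2}\omega(y),\qquad -\Delta\phi_i=\omega_if_i(y).
\end{equation}

Let $r=L^{-3}$ and $B_i=B(\xi_i,r)$. These discs are disjoint and lie in $Q'$. Those not centered on the axis do not meet it. Let $\Omega_0$ be the part of $\Omega$ that they do not cover. On $B_i$ we have
\begin{equation}\label{R}
he^u=e^{U_i+\phi_i+R_i},\qquad R_i:=\ln h+w+\sum_{j\ne i}(U_j+\phi_j).
\end{equation}

\begin{lemma}\label{sizes}
\begin{itemize}
\item[(i)] $\phi_j=\tO(\ep^{2/3})$ in $L^\infty(Q)$, in $W^{1,p}(Q)$, and in $C^{0,3/4}(B_i)$ for $i\ne j$.
\item[(ii)] $\|V\|_{W^{1,p}(Q)}+\|\EE V\|_{L^p(\Omega)}\le C_0$, with $C_0$ independent of $K$.
\item[(iii)] $R_i(\xi_i)=-4\sum_{j\ne i}\ln|\xi_i-\xi_j|+O(1)$, and $\ep^2e^u=\tO(\ep^2)$ on $\Omega_0$.
\end{itemize}
\end{lemma}

\begin{proof}
The $L^\infty$ bound in (i) follows from \eqref{Tbound}. Next, $\nabla\phi_j$ is the convolution of $x/(2\pi|x|^2)$ with $\Delta\phi_j$, and $\|\Delta\phi_j\|_{L^1(\R^2)}\le C\|f_j\|$. As $p<2$, Minkowski's inequality gives the $W^{1,p}$ bound. On $B(\xi_i,2r)$ we have $\omega_j\le1$, so the $L^2$ norm of $\Delta\phi_j$ there is at most $\|f_j\|$. The interior $W^{2,2}$ estimate and the embedding $W^{2,2}\subset C^{0,3/4}$ give the H\"older bound, since rescaling to the unit disc costs only a power of $L$.

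Part (ii) follows from (i), because $|\nabla U_j|\le4/|x-\xi_j|$ and $|U_j|\le C+4\big|\ln|x-\xi_j|\big|$ in $Q$. Part (iii) follows from (i) and the boundedness of $w$, because $U_j\le12\ln L$ outside $B_j$.
\end{proof}

The error near $\xi_i$ is measured by the function
\begin{equation}\label{g}
g_i=\one_{\{\mu_i|y|<r\}}\,e^{Tf_i+\theta_i}-1-Tf_i,\qquad \theta_i(y):=R_i(\xi_i+\mu_iy)-R_i(\xi_i).
\end{equation}
Let $\hat w=\chi w$, extended by zero to $\R^2$.

\begin{lemma}\label{error}
For all $y\in\R^2$,
\begin{align}
g_i(y)&=\tO\big((\ep|y|)^{3/4}+\ep^{4/3}\ln^2(2+|y|)\big),\label{g1}\\
g_i(y)&=\hat w(\xi_i+\mu_iy)-\hat w(\xi_i)+\mu_i\,y\cdot\sum_{j\ne i}\nabla U_j(\xi_i)+O(\mu_i|y|)+\tO\big(\ep^{4/3}(1+|y|^2)\big).\label{g2}
\end{align}
In particular, $\|g_i\|=\tO(\ep^{3/4})$.
\end{lemma}

\begin{proof}
By \eqref{Tbound}, $(Tf_i)^2\le C\ep^{4/3}\ln^2(2+|y|)$, which fits into the remainder of both formulas.

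Suppose that $\mu_i|y|<r$. On $B_i$ we have $|\nabla U_j|\le CL^2$ and $|D^2U_j|\le CL^4$ for $j\ne i$. We use Taylor's formula for $U_j$, the Lipschitz bound for $\ln h$, and Lemma \ref{sizes}(i) for $\phi_j$. This gives
\[
\theta_i=\hat w(\xi_i+\mu_iy)-\hat w(\xi_i)+\mu_i\,y\cdot\sum_{j\ne i}\nabla U_j(\xi_i)+O(\mu_i|y|)+\tO\big(\ep^2|y|^2+\ep^{2/3}(\ep|y|)^{3/4}\big).
\]
Since $\hat w$ is bounded in $C^{0,3/4}$, it follows that $\theta_i=\tO((\ep|y|)^{3/4})$. Moreover $\theta_i$ is bounded, because $rL^2\le1$, and $Tf_i$ is bounded in this region too. Hence
\[
g_i=\theta_i+O(\theta_i^2+(Tf_i)^2),
\]
and both formulas follow.

Suppose that $\mu_i|y|\ge r$. Then $|g_i|\le2+(Tf_i)^2$ and $1\le\mu_i|y|/r=\tO(\ep|y|)$. This gives \eqref{g1}. It also shows that the constant $2$ and the explicit terms of \eqref{g2} are $\tO(\ep^2|y|^2)$, which gives \eqref{g2}.

The last assertion holds because $|y|^{3/4}$ and $\ln^2(2+|y|)$ belong to $\HH$.
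\end{proof}

\section{The fixed point scheme}\label{S4}

We begin with the linear theory. Put
\[
Z=(Z_1,Z_2)=\frac{4y}{1+|y|^2}=-\frac{\nabla\omega}{\omega},\qquad Z_0=\frac{1-|y|^2}{1+|y|^2}.
\]

\begin{prop}\label{linear}
There is a bounded linear operator $S$ on $\HH$, commuting with the reflection $y\mapsto\bar y$, such that $(I-T)Sg=g$ whenever $\langle g,Z\rangle=0$.
\end{prop}

\begin{proof}
The operator $T$ is self-adjoint, and it is Hilbert--Schmidt by Lemma \ref{kernel}. We claim that the kernel of $I-T$ is spanned by $Z_1$ and $Z_2$.

For $k=0,1,2$ we have $-\Delta Z_k=\omega Z_k$ and $\langle Z_k,1\rangle=0$. By \eqref{Tbound}, $TZ_k$ vanishes at infinity, so Liouville's theorem gives
\[
TZ_1=Z_1,\qquad TZ_2=Z_2,\qquad TZ_0=Z_0+1 .
\]
Now let $Tf=f$. Then $\langle f,1\rangle=\langle f,(T-I)Z_0\rangle=0$. By \eqref{Tbound}, $f$ is a solution of $-\Delta f=\omega f$ that vanishes at infinity. Stereographic projection turns it into a bounded solution of $-\Delta_{\mathbb S^2}f=2f$ off one point, and the singularity is removable. So $f$ is a spherical harmonic of degree one, that is, a combination of $Z_0,Z_1,Z_2$. The decay at infinity excludes $Z_0$, and the claim follows.

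By the Fredholm alternative, $I-T$ is invertible on $\{Z_1,Z_2\}^\perp$. Let $S$ be its inverse there, and let $SZ_1=SZ_2=0$. Since $T$ commutes with the reflection, so does $S$.
\end{proof}

Consider the system
\begin{equation}\label{system}
\mu_i=\frac{\ep}{\sqrt8}\,e^{R_i(\xi_i)/2},\qquad f_i=Sg_i,\qquad w=A^{-1}\big(\EE V+\ep^2e^u\one_{\Omega_0}\big),
\end{equation}
and define the \emph{force} on the $i$th center by
\[
F_i=(F_{i,1},F_{i,2})=-\frac{\langle g_i,Z\rangle}{16\pi L\mu_i}.
\]
By \eqref{sym}, $g_{\bar\imath}(y)=g_i(\bar y)$, so $F_{\bar\imath}=\overline{F_i}$. In particular, $F_{i,2}=0$ for a center on the axis.

\begin{lemma}\label{solves}
If admissible data satisfy \eqref{system} and all the forces vanish, then $u$ is a smooth positive solution of \eqref{planar}. Moreover, $\int_{B_i}\ep^2he^u=8\pi+o(1)$.
\end{lemma}

\begin{proof}
By Proposition \ref{linear}, $f_i-Tf_i=g_i$. This means that
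\[
1+f_i=\one_{\{\mu_i|y|<r\}}e^{Tf_i+\theta_i}.
\]
Multiply by $\omega_i$, and use \eqref{lap}, \eqref{R} and $8\mu_i^2=\ep^2e^{R_i(\xi_i)}$. We obtain
\[
-\Delta(U_i+\phi_i)=\omega_i(1+f_i)=\ep^2he^u\one_{B_i}.
\]
The integral of this function is $8\pi+\langle f_i,1\rangle=8\pi+o(1)$. By \eqref{comm} and the equation for $w$,
\[
Au=\big(\ep^2e^u\one_{\Omega\setminus\Omega_0}-\EE V\big)+\big(\EE V+\ep^2e^u\one_{\Omega_0}\big)=\ep^2e^u .
\]
Since $u\in\WW$ is H\"older continuous, it is smooth by elliptic regularity. It is positive by the maximum principle.
\end{proof}

We now solve \eqref{system} and choose the centers in the same step.

\begin{prop}\label{fixed}
For a suitable $K$ and all small $\ep$, the following holds. Let $P\subset\R^k$ be non-empty, compact and convex. Let $q\mapsto\xi(q)$ be a continuous map from $P$ to configurations of centers allowed by \eqref{sym} and \eqref{adm}. Let $X\in\R^k$ be a linear function of $(F_1,\dots,F_\ell)$. Then there are $q\in P$ and admissible data $(\xi(q),\mu,f,w)$ that satisfy \eqref{system} and
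\begin{equation}\label{VI}
X\cdot(q'-q)\le0\quad\text{for all }q'\in P .
\end{equation}
In particular, $X=0$ if $q$ is an interior point of $P$.
\end{prop}

\begin{proof}
Take $K=\|A^{-1}\|(C_0+1)$, with $C_0$ from Lemma \ref{sizes}. Let $\mathcal K$ be the set of $(q,\mu,f,w)$ with $q\in P$ and $(\xi(q),\mu,f,w)$ admissible. It is closed, bounded and convex in the separable reflexive space $\R^k\times\R^\ell\times\HH^\ell\times\WW$. Hence it is compact and metrizable in the weak topology.

Define a map on $\mathcal K$ as follows. Replace $(\mu,f,w)$ by the right-hand sides of \eqref{system}, and replace $q$ by the point of $P$ nearest to $q+X$. A fixed point satisfies \eqref{system} and \eqref{VI}.

\emph{The map sends $\mathcal K$ into itself.} It preserves \eqref{sym}. By Lemma \ref{sizes}(iii), the new $\mu_i$ lies between $c\ep$ and $C\ep L^{4(\ell-1)}$. By Lemma \ref{error}, the new $f_i$ has norm $\tO(\ep^{3/4})$, which is less than $\ep^{2/3}$. By Lemma \ref{sizes}(ii) and (iii), the new $w$ has norm at most $K$.

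\emph{The map is weakly continuous.} Fix $\ep$ and take a weakly convergent sequence in $\mathcal K$. Then $\xi$ and $\mu$ converge, and $w$ converges uniformly. The functions $Tf_i$ converge locally uniformly, because $y\mapsto\ln|y-\cdot|$ is continuous with values in $\HH$ (Lemma \ref{kernel}). So $V$, $u$ and $R_i$ converge uniformly, and $V$ converges weakly in $W^{1,p}(Q)$ since it is bounded there. The indicator functions in \eqref{g} and \eqref{system} converge almost everywhere. By \eqref{g1} and dominated convergence, $g_i$ converges in $\HH$, and so $X$ converges. Finally, $\EE V+\ep^2e^u\one_{\Omega_0}$ converges weakly in $L^p$.

The Schauder--Tychonoff theorem \cite[V.10.5]{DS} states that a continuous self-map of a non-empty compact convex subset of a locally convex space has a fixed point. This completes the proof.
\end{proof}

\section{The force estimate}\label{S5}

The next formula takes the place of the energy expansion. It says that each center is pulled toward larger values of $a$ and is repelled by the other centers, including its own mirror image.

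\begin{prop}\label{force}
For admissible data satisfying \eqref{system},
\begin{equation}\label{F}
F_i=\gamma(\xi_i)+\frac2L\sum_{j\ne i}\frac{\xi_i-\xi_j}{|\xi_i-\xi_j|^2}+O\Big(\frac{\ln L}L\Big).
\end{equation}
\end{prop}

\begin{proof}
We integrate \eqref{g2} against $Z\omega\,dy=-\nabla\omega\,dy$. This vector measure has total integral zero and a finite second moment, and $\int y\otimes Z\,\omega\,dy=8\pi I$. In the variable $x$ it equals $-\mu_i\nabla\omega_i\,dx=\mu_i\Delta\nabla U_i\,dx$. Since $\hat w\in W^{2,p}(\R^2)$ has compact support and $\mu_i\ge\ep/L$, we get
\begin{equation}\label{proj}
\frac{\langle g_i,Z\rangle}{\mu_i}=\int_Q\Delta\hat w\,\nabla U_i\,dx+8\pi\sum_{j\ne i}\nabla U_j(\xi_i)+O(1).
\end{equation}
Here $\nabla U_j(\xi_i)=-4(\xi_i-\xi_j)/|\xi_i-\xi_j|^2+o(1)$. It remains to compute the integral.

The functions $V$, $w$ and $\nabla w$ are bounded in $L^8(Q)$. So \eqref{chart}, the equation for $w$ and Lemma \ref{sizes}(iii) give
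\[
-\Delta\hat w=b\cdot\nabla V+O_{L^8}(1),\qquad b:=\chi(\chi\gamma+2\nabla\chi).
\]
The field $b$ is bounded and equals $\gamma$ on $Q'$. Since $|\nabla U_i|\le4/|x-\xi_i|$ is bounded in $L^{8/7}(Q)$, the term $O_{L^8}(1)$ contributes $O(1)$ to \eqref{proj}.

Within $\nabla V$, only $\nabla U_i$ matters, and only on $B_i$. Indeed,
\begin{gather*}
\int_Q|\nabla\phi_j||\nabla U_i|\le\|\nabla\phi_j\|_{L^{8/5}}\|\nabla U_i\|_{L^{8/3}}=\tO(\ep^{2/3}\mu_i^{-1/4})=o(1)\quad\text{for all }j,\\
\int_Q|\nabla U_j||\nabla U_i|\le\int_Q\frac{16\,dx}{|x-\xi_j||x-\xi_i|}=O(\ln L)\quad\text{for }j\ne i,\\
\int_{Q\setminus B_i}|\nabla U_i|^2=O(\ln L).
\end{gather*}
On $B_i$ we have $b=\gamma(\xi_i)+\sgn(x_2)\,\beta+O(|x-\xi_i|)$ for a constant vector $\beta$, which is zero unless $\xi_i$ is on the axis. The last term contributes $O(1)$. The middle term contributes nothing, because it is odd under $x\mapsto2\xi_i-x$, while $\nabla U_i\otimes\nabla U_i$ is invariant. Finally,
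\[
\int_{B_i}\nabla U_i\otimes\nabla U_i=\pi I\int_0^r\frac{16t^3\,dt}{(\mu_i^2+t^2)^2}=\big(16\pi L+O(\ln L)\big)I .
\]
Hence $\int_Q\Delta\hat w\,\nabla U_i=-16\pi L\gamma(\xi_i)+O(\ln L)$. Substituting this in \eqref{proj} gives \eqref{F}.
\end{proof}

\section{Proofs of the theorems}\label{S6}

We first describe the solutions given by Lemma \ref{solves}. Number the centers so that $\xi_1,\dots,\xi_m$ are those with $x_2\ge0$. In our applications, either none of them is on the axis ($\ell=2m$, $\kappa=1$) or all of them are ($\ell=m$, $\kappa=\frac12$). Set
\[
\zeta_i^\ep=\Psi(\xi_i),\qquad \ep d_i^\ep=\mu_i\sqrt{h(\xi_i)} .
\]

\begin{lemma}\label{shape}
Suppose that the hypotheses of Lemma \ref{solves} hold for all small $\ep$, and that $\zeta_i^\ep\to\zeta_i^*$. Then \eqref{profile}--\eqref{mass} hold, and
\[
d_i^\ep\asymp\prod_{j\le\ell,\ j\ne i}|\xi_i-\xi_j|^{-2}.
\]
\end{lemma}

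\begin{proof}
The order of $d_i^\ep$ comes from \eqref{system} and Lemma \ref{sizes}(iii). The limit \eqref{mass} comes from Lemmas \ref{solves} and \ref{sizes}(iii), since only half of a disc centered on the axis corresponds to $\Omega$.

Let $V^*=\kappa\sum_{i\le m}\Lambda_{\xi_i}=-4\sum_{j\le\ell}\ln|x-\xi_j|$. Then
\[
V-V^*=-2\sum_{j\le\ell}\ln\Big(1+\frac{\mu_j^2}{|x-\xi_j|^2}\Big)+\sum_{j\le\ell}\phi_j .
\]
This tends to zero in $W^{1,p}(Q)$, by scaling and Lemma \ref{sizes}(i). So $w-A^{-1}\EE V^*\to0$ uniformly, and Lemma \ref{green} gives
\[
u=\kappa\sum_{i\le m}G_a(\cdot,\zeta_i^\ep)-2\chi\sum_{j\le\ell}\ln\Big(1+\frac{\mu_j^2}{|x-\xi_j|^2}\Big)+o(1).
\]
The $j$th logarithm is $o(1)$ outside $B_j$, so the mirror centers can be dropped. On $B_i\cap\{x_2\ge0\}$ we have $|\Psi(x)-\zeta_i^\ep|=(1+o(1))\sqrt{h(\xi_i)}\,|x-\xi_i|$. Therefore, in the original variable $x\in\overline\Omega$,
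\[
u(x)=\sum_{i\le m}\Big[\kappa G_a(x,\zeta_i^\ep)-2\ln\Big(1+\frac{(\ep d_i^\ep)^2}{|x-\zeta_i^\ep|^2}\Big)\Big]+o(1),
\]
which is \eqref{profile}. The map $\xi\mapsto\Lambda_\xi$ is continuous into $W^{1,p}(Q)$, so this formula and Lemma \ref{green} also give \eqref{far}.
\end{proof}

It remains to choose $P$ and $X$ so that \eqref{VI} forces $q$ into the interior of $P$. Let
\[
\lambda(s)=\gamma_1(s,0)=\frac d{ds}\ln a(s,0).
\]
Put $\sigma_i=1$ if $\zeta_i^*$ is a maximum point and $\sigma_i=-1$ if it is a minimum point. Fix a small $\eta>0$. Since the extremum is strict, the mean value theorem gives $\alpha_i<s_i^*<\beta_i$, within $\eta$ of $s_i^*$, such that
\begin{equation}\label{ends}
\sigma_i\lambda(\alpha_i)>0>\sigma_i\lambda(\beta_i).
\end{equation}
In each case we find, for all $\ep<\ep(\eta)$, a solution whose centers have first coordinates in these intervals. The constants in Sections \ref{S3}--\ref{S5} do not depend on $\eta$. Letting $\eta\to0$ slowly enough as $\ep\to0$, we then obtain $\zeta_i^\ep\to\zeta_i^*$, and Lemma \ref{shape} applies.

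\begin{proof}[Proof of Theorem \ref{T1}]
Take $\xi_i=(s_i,t_i)$ and $\xi_{m+i}=\bar\xi_i$ for $i\le m$, and
\[
q=(s_i,t_i)_{i\le m}\in P=\prod_{i\le m}[\alpha_i,\beta_i]\times[L^{-2},L^{-1/2}],\qquad X=(\sigma_iF_{i,1},F_{i,2})_{i\le m}.
\]
Apply Proposition \ref{fixed}. In \eqref{F}, the only center near $\xi_i$ is its mirror image, so
\[
F_{i,1}=\lambda(s_i)+o(1),\qquad F_{i,2}=\gamma_2(s_i,0^+)+\frac1{Lt_i}+o(1).
\]
By (A1) and \eqref{normal}, $\gamma_2(s_i,0^+)\le-c<0$. Together with \eqref{ends}, this shows that a component of $X$ is positive when its coordinate is at the lower end of its interval, and negative at the upper end. Either case contradicts \eqref{VI}. So $q$ is interior and $X=0$. By symmetry all the forces vanish, and Lemma \ref{solves} gives a solution.

The equation $F_{i,2}=0$ yields $Lt_i\to-1/\gamma_2(s_i^*,0^+)$. Since $\dist(\zeta_i^\ep,\pp\Omega)=(1+o(1))\sqrt{h(\xi_i)}\,t_i$, the limit in the theorem follows from \eqref{normal}. Lemma \ref{shape} gives $d_i^\ep\asymp t_i^{-2}\asymp L^2$ and the remaining assertions.
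\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\xi_i=(s_i,0)$, $P=\prod_i[\alpha_i,\beta_i]$ and $X_i=\sigma_iF_{i,1}$. By \eqref{F}, $X_i=\sigma_i\lambda(s_i)+o(1)$. As before, \eqref{ends} and \eqref{VI} show that $q=(s_1,\dots,s_m)$ is interior, so $X=0$. Since $F_{i,2}=0$ on the axis, Lemmas \ref{solves} and \ref{shape} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Now there is a single interval $[\alpha,\beta]$, with $\lambda(\alpha)>0>\lambda(\beta)$. Take $\xi_i=(s_i,0)$, $X_i=F_{i,1}$, and the simplex
\[
P=\{(s_1,\dots,s_m):\ \alpha\le s_1,\ \ s_m\le\beta,\ \ s_k-s_{k-1}\ge L^{-2}\text{ for }2\le k\le m\}.
\]
Let $q=(s_1,\dots,s_m)$ be given by Proposition \ref{fixed}. We add \eqref{F} over $i\ge k$. The interactions within this group cancel in pairs, and so
\begin{equation}\label{block}
\sum_{i\ge k}X_i=\sum_{i\ge k}\lambda(s_i)+\frac2L\sum_{i\ge k>j}\frac1{s_i-s_j}+o(1).
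\end{equation}

Suppose that $s_m=\beta$, and put $s_0=\alpha$. Let $k$ be the largest index with $s_k-s_{k-1}>L^{-1/2}$. It exists because $\beta-\alpha>mL^{-1/2}$ for small $\ep$. The points $s_k,\dots,s_m$ are within $mL^{-1/2}$ of $\beta$, so \eqref{block} equals $(m-k+1)\lambda(\beta)+o(1)$, which is negative. But these points can be moved slightly to the left, together, without leaving $P$. This contradicts \eqref{VI}. Hence $s_m<\beta$, and in the same way $s_1>\alpha$.

Now, for any $k\ge2$, the points $s_k,\dots,s_m$ can be moved together to the right. By \eqref{VI}, the sum \eqref{block} is at most zero. Since $\lambda$ is bounded and every interaction term in it is positive,
\[
\frac2{L(s_k-s_{k-1})}\le C .
\]
Thus all the gaps are at least $c/L$, which exceeds $L^{-2}$. So $q$ is interior and $X=0$. Lemmas \ref{solves} and \ref{shape} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
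Let $v_\ep=u_\ep\circ\Pi$, with $u_\ep$ from Theorem \ref{T1}, \ref{T2} or \ref{T3}. By \eqref{profile}, its layers lie along the orbits $\Xi(\zeta_i^\ep)$. These are contained in $D$ in case (i), and in $\pp D$ in cases (ii) and (iii). We have $|\Xi(x)|=c_*a(x)$, where $c_*=\prod_{i\le n}|\mathbb S^{M_i-1}|$. Hence \eqref{mass} gives
\[
\ep^2\int_De^{v_\ep}=\ep^2\int_\Omega|\Xi(x)|\,e^{u_\ep}\,dx\to8\pi\kappa\sum_{i=1}^m|\Xi(\zeta_i^*)| .
\]
Averaging test functions over $\Gamma$ shows likewise that $\ep^2e^{v_\ep}$ converges weakly to $8\pi\kappa$ times the sum of the surface measures of the $\Xi(\zeta_i^*)$.

Finally, let $s$ be arclength on $\pp\Omega$. The metric of $\pp D$ is $ds^2+\sum_{i\le n}x_i(s)^2g_{\mathbb S^{M_i-1}}$. The mean curvature of an orbit in $\pp D$ is therefore, up to sign, $\sum_{i\le n}(M_i-1)x_i'/x_i=(\ln a)'$. This vanishes at each $\zeta_i^*$.
\end{proof}

\section{Appendix}

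\begin{lemma}\label{kernel}
Let $k_y(z)=\ln|y-z|$. The map $y\mapsto k_y$ is continuous from $\R^2$ to $\HH$, and $\|k_y-\ln|y|\,\|\to0$ as $|y|\to\infty$. In particular, $\|k_y\|\le C\ln(2+|y|)$.
\end{lemma}

\begin{proof}
Continuity follows from the continuity of translations in $L^2$ on a large disc, and from dominated convergence outside it. Now let $|y|$ be large. Where $|z|\le|y|/2$ we have $(k_y(z)-\ln|y|)^2\le C|z|/|y|$, so this region contributes $O(|y|^{-1})$ to the squared norm. Elsewhere we use $\omega(z)\le8|z|^{-4}$ and substitute $z=|y|z'$. This bounds the contribution by
\[
\frac8{|y|^2}\int_{|z'|\ge1/2}\frac{\ln^2\big|y/|y|-z'\big|}{|z'|^4}\,dz'=\frac C{|y|^2}.\qedhere
\]
\end{proof}

\end{document}
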